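# A Short Undecidability Proof for Parameterized Synthesis over Data Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider asynchronous synthesis for systems with a finite but unknown number of processes. Specifications are first-order formulas that can tell whether two events belong to the same process, but not which of them came first. Bérard, Bollig, Lehaut, and Sznajder proved that synthesis is undecidable when the system and the environment share all processes. We give a short proof that uses only the halting problem for counter machines. The environment writes down the computation, and the system merely permits its steps. The argument needs only two variables and also covers parameterized vector games. In an appendix, we reprove the companion theorem for a bounded environment, with a smaller cutoff.

## 1 Introduction

In synthesis, one is given a specification and looks for a program that meets it against every behavior of the environment. Church [5] posed the question for finite alphabets, where it was answered by Büchi and Landweber [4]. If the number of processes is not known in advance, every action has to come with a process identifier, and executions become data words. First-order logic then has a predicate $x\sim y$ relating events of the same process [3].

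Bérard, Bollig, Lehaut, and Sznajder [1] introduced a parameterized, asynchronous synthesis problem in this setting. They showed that, with shared processes, it is undecidable even for $\mathrm{FO}[\sim]$, which cannot see the order of events [1, Theorem 17]. They also showed that it becomes decidable when the environment can act on a fixed number of processes only. Grange and Lehaut [8] later extended undecidability to the two-variable fragment $\mathrm{FO}^2[\sim]$ and proved decidability when no process is shared.

The undecidability proof in [1] encodes a counter machine in a turn-based *vector game*. Both players modify the encoding, several processes at a time, and either may deviate. Six families of acceptance conditions, and a case analysis over them, ensure that the deviating player loses. The result is then transferred to synthesis by a general equivalence, which draws on a normal form for the logic.

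Our proof lets only one player touch the encoding. The environment writes the computation, one event at a time, and the system issues permits for events. The specification reads:

> *The computation has halted, or some event has no permit, or some permitted event would be a correct next step.*

Correctness of a step refers to the environment's events alone. Hence the system cannot cheat, since wrong or superfluous permits can be ignored. Nor can the environment, if it receives one permit at a time. What remains is a one-player simulation of a counter machine. No normal form and no general translation between synthesis and games are needed.

Several ingredients come from earlier work. Pacing the system by the environment's answers, and punishing unsolicited answers, is taken from [1], where it is Condition (d). Representing counter values by numbers of data classes appears in [3, 7, 1]. In the presence of order, the environment also plays the machine's transitions in [7] and [1, Theorem 5]. Our one-player model is a variant of guarded protocols, for which Boolean guards are known to simulate counter machines (see [6, 2]); we prove the version we need. Our contribution is the specification above, which reduces reachability in this model to synthesis.

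Sections 2 and 3 recall the definitions and state the theorem. Section 4 gives the reduction, and Section 5 the simulation. Section 6 concludes. The appendix treats the bounded environment and is not used for undecidability.

## 2 Preliminaries

**Executions.** There are two players, System and Environment. Let $\mathbb P=(\mathbb P_{\mathsf s},\mathbb P_{\mathsf e},\mathbb P_{\mathsf{se}})$ consist of disjoint finite sets of processes of *type* $\mathsf s$, $\mathsf e$, and $\mathsf{se}$. Those of the last type are *shared*. Let $A=A_{\mathsf s}\uplus A_{\mathsf e}$ be a finite set of actions. The *events* of the two players are
$$\Sigma_{\mathsf s}=A_{\mathsf s}\times(\mathbb P_{\mathsf s}\cup\mathbb P_{\mathsf{se}})\qquad\text{and}\qquad\Sigma_{\mathsf e}=A_{\mathsf e}\times(\mathbb P_{\mathsf e}\cup\mathbb P_{\mathsf{se}}).$$
An *execution* is a finite or infinite word $w$ over $\Sigma=\Sigma_{\mathsf s}\cup\Sigma_{\mathsf e}$. Process $p$ *carries* $a$ in $w$ if $(a,p)$ occurs in $w$.

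**Logic.** We view an execution as a structure whose elements are the processes and the positions of $w$. Unary predicates give the type of a process and the action at a position. Each class of the equivalence $\sim$ consists of one process and the positions of its events. The logic $\mathrm{FO}[\sim]$ is first-order logic with equality over this signature, and $\mathrm{FO}^2[\sim]$ is its fragment with two reusable variables.

The formula
$$[a](x)\;=\;\exists y.\,(x\sim y\wedge a(y))$$
says that the process of $x$ carries $a$. A formula is *flat over* $E\subseteq A$ if it is built from the formulas $[a](x)$, for $a\in E$, by Boolean connectives and $\exists x$. Flat formulas belong to $\mathrm{FO}^2[\sim]$. They do not distinguish elements of one class, so we may think of $x$ as a process. By induction, their truth depends only on the subset of $E$ carried by $x$ and on which subsets of $E$ arise in this way among the processes.

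## 3 Parameterized Synthesis Problem

The following notions are those of [1]. A *strategy* is a map $f:\Sigma^*\to\Sigma_{\mathsf s}\cup\{\varepsilon\}$. An execution $w$ is

- *$f$-compatible* if $f(u)=\sigma$ for every prefix $u\sigma$ of $w$ with $\sigma\in\Sigma_{\mathsf s}$;
- *$f$-fair* if it has infinitely many positions in $\Sigma_{\mathsf s}$, or $f(u)=\varepsilon$ for all sufficiently long finite prefixes $u$ of $w$. For finite $w$, this means $f(w)=\varepsilon$.

The strategy is *winning* for a sentence $\varphi$ if all $f$-compatible, $f$-fair executions satisfy $\varphi$. Let $\mathit{Win}(\varphi)$ be the set of triples $(|\mathbb P_{\mathsf s}|,|\mathbb P_{\mathsf e}|,|\mathbb P_{\mathsf{se}}|)$ for which a winning strategy exists.

A *parameterized vector game* is a triple $\mathcal G=(A,B,\mathcal F)$ with $B\in\mathbb N$. Its *locations* are the vectors in $L=\{0,\dots,B\}^A$. A *configuration* places each process, now called a token, on a location. The condition $\mathcal F$ is a finite disjunction of clauses. For each location and type, a clause requires the number of tokens to be ${=}\,n$ or ${\ge}\,n$, for some constant $n$. Configurations satisfying $\mathcal F$ are *accepting*, and the others *rejecting*.

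All tokens start on the zero vector $\ell_0$. The players alternate, and System begins.

- System raises any number (possibly zero) of $A_{\mathsf s}$-coordinates of tokens of type $\mathsf s$ or $\mathsf{se}$, by any amounts. She must reach an accepting configuration.
- Environment does the same with $A_{\mathsf e}$-coordinates of tokens of type $\mathsf e$ or $\mathsf{se}$. It must reach a rejecting configuration.

A player who cannot move loses. Plays are finite, since every move after the first raises a coordinate. Let $\mathit{Win}(\mathcal G)$ be the set of triples of token numbers for which System wins. In [1], tokens are only counted. Naming them does not change the winner, because acceptance ignores names and every move on numbers lifts to named tokens.

**Definition 1 (synthesis and game problem).** Let $\mathcal N_{\mathsf s},\mathcal N_{\mathsf e},\mathcal N_{\mathsf{se}}\subseteq\mathbb N$. Given $A$ and a sentence $\varphi$ of a logic $\mathfrak F$, the problem $\mathrm{Synth}(\mathfrak F,\mathcal N_{\mathsf s},\mathcal N_{\mathsf e},\mathcal N_{\mathsf{se}})$ asks whether $\mathit{Win}(\varphi)$ meets $\mathcal N_{\mathsf s}\times\mathcal N_{\mathsf e}\times\mathcal N_{\mathsf{se}}$. Given $\mathcal G$, the problem $\mathrm{Game}(\mathcal N_{\mathsf s},\mathcal N_{\mathsf e},\mathcal N_{\mathsf{se}})$ asks the same of $\mathit{Win}(\mathcal G)$.

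We write $\mathbf 0$ for $\{0\}$. Our goal is Theorem 17 of [1], together with its strengthening from [8].

**Theorem 2.** *Neither $\mathrm{Synth}(\mathrm{FO}[\sim],\mathbf 0,\mathbf 0,\mathbb N)$ nor $\mathrm{Game}(\mathbf 0,\mathbf 0,\mathbb N)$ is decidable. This holds already for $\mathrm{FO}^2[\sim]$ without equality and for games with $B=1$.*

## 4 $\mathrm{FO}[\sim]$ and Guarded Alphabets

### 4.1 A One-Player Model

**Definition 3.** A *guarded alphabet* consists of a finite set $E$ of actions, a set $H\subseteq E$ of *final* actions, and, for each $a\in E$, a *guard* $g_a(x)$ that is flat over $E$.

Let $P$ be a finite set of shared processes. An event $(a,p)\in E\times P$ is *enabled* in an execution $w$ if it does not occur in $w$ and $g_a(p)$ holds in $w$. This depends only on which events of $E\times P$ occur in $w$.

A word $e_1\dots e_n$ over $E\times P$ is *legal* if each $e_i$ is enabled in $e_1\dots e_{i-1}$. In particular, its events are distinct, so $n\le|E||P|$. A legal word is *successful* if it contains a final action.

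### 4.2 From Guarded Alphabets to Synthesis

Given a guarded alphabet, put $A_{\mathsf e}=E$ and $A_{\mathsf s}=\{\hat a\mid a\in E\}$. The *permit* for $e=(a,p)$ is $\hat e=(\hat a,p)$. An event is *due* if it is enabled and its permit occurs. Let $\varphi=\mathsf{Goal}\vee\mathsf{Foul}\vee\mathsf{Due}$, where
$$
\begin{aligned}
\mathsf{Goal}&=\exists x.\bigvee_{a\in H}[a](x),\\
\mathsf{Foul}&=\exists x.\bigvee_{a\in E}\bigl([a](x)\wedge\neg[\hat a](x)\bigr),\\
\mathsf{Due}&=\exists x.\bigvee_{a\in E}\bigl([\hat a](x)\wedge\neg[a](x)\wedge g_a(x)\bigr).
\end{aligned}
$$

This sentence is also an acceptance condition. For $B=1$, a configuration is just a set of events. As $\varphi$ is flat, its truth can be computed from the set of occupied locations. Let $\mathcal F$ list the sets that make $\varphi$ true, using the constraints ${=}\,0$ and ${\ge}\,1$ on shared tokens, and let $\mathcal G=(A,1,\mathcal F)$.

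**Lemma 4.** *For every $k\in\mathbb N$, the following are equivalent:*

1. *There is a successful word over $k$ processes.*
2. $(0,0,k)\in\mathit{Win}(\varphi)$.
3. $(0,0,k)\in\mathit{Win}(\mathcal G)$.

*Proof.* $(1\Rightarrow2)$ Let $e_1\dots e_n$ be successful. Set $f(u)=\hat e_i$ if $e_i$ is the first of these events missing from $u$, and $\hat e_i$ is missing too. In all other cases, set $f(u)=\varepsilon$.

Let $w$ be $f$-compatible and $f$-fair. If $e_1,\dots,e_n$ all occur in $w$, then $\mathsf{Goal}$ holds. Otherwise, let $e_i$ be the first one missing. Then System has played only permits among $\hat e_1,\dots,\hat e_i$, each at most once. By fairness, she has played $\hat e_i$. If the set of Environment's events in $w$ is $\{e_1,\dots,e_{i-1}\}$, then $e_i$ is due. If not, one of its events lies outside $\{e_1,\dots,e_i\}$, and $\mathsf{Foul}$ holds.

$(2\Rightarrow1)$ Let $f$ be winning. We build an $f$-compatible execution $w$ in infinitely many rounds. In each round, we first append $f(u)$ to the current word $u$. Then, if some event is due, we append one such event.

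Environment's events form a legal word, so there are finitely many of them. Thus $w$ is fair: either System plays infinitely often, or $w$ is finite and $f(w)=\varepsilon$. Hence $w$ satisfies $\varphi$. By construction, $\mathsf{Foul}$ fails. So does $\mathsf{Due}$: the set of occurring events is eventually constant, so an event due in $w$ would be due in all late rounds, and Environment would play infinitely often. Therefore $\mathsf{Goal}$ holds, and Environment's word is successful.

$(1\Rightarrow3)$ System plays $\hat e_1,\hat e_2,\dots$, one permit per turn. If the configuration consists of $e_1,\dots,e_{i-1}$ and their permits, adding $\hat e_i$ makes $\mathsf{Due}$ true. Environment has to add an event, and any event other than $e_i$ makes $\mathsf{Foul}$ true. So it adds exactly $e_i$ or is stuck. It is stuck at the latest when $e_i$ would make $\mathsf{Goal}$ true.

$(3\Rightarrow1)$ Against a winning strategy, let Environment always answer by adding due events, one after another, until none is due. Its events form a legal word, and each answer leaves $\mathsf{Foul}$ and $\mathsf{Due}$ false. Since System wins, some answer fails to reach a rejecting configuration. There, $\mathsf{Goal}$ holds. ∎

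## 5 Results for $\mathrm{FO}[\sim]$ via Guarded Alphabets

A *two-counter machine* $M$ has finitely many states, among them an initial state $q_0$ and some halting states other than $q_0$. It has a finite set $\Delta$ of transitions $(q,\mathsf{op},q')$. The operation $\mathsf{op}$ increments a counter $c_i$, decrements it provided it is positive, or tests that it is zero, where $i\in\{1,2\}$. We say that $M$ *halts* if some run from $(q_0,0,0)$ reaches a halting state. Whether $M$ halts is undecidable [10].

A transition $t$ *follows* $s$ if $t$ starts in the state where $s$ ends. By counting steps modulo 3 in the states, we may assume:

$(*)$ No transition follows itself, and no two transitions follow each other.

**Lemma 5.** *From $M$, one can compute a guarded alphabet that has a successful word, over some number of processes, iff $M$ halts.*

*Proof.* Let $E=\Delta\uplus\{\bar t\mid t\in\Delta\}$. The final actions are the transitions that enter a halting state. We use three notions:

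- A process is *fresh* if it carries no transition.
- A process is an *$i$-unit* if it carries an increment of $c_i$ and no decrement of $c_i$.
- An event $(t,p)$ is *open* if it occurs and $(\bar t,p)$ does not. We then also call $t$ open.

The $i$-units will represent $c_i$, and the open transition will give the state.

*Guards.* The guard $g_{\bar t}(x)$ says that $x$ carries $t$ and some open transition follows $t$. The guard $g_t(x)$ is the conjunction of two conditions:

- **State.** Transition $t$ follows every open transition. If none is open, $t$ starts in $q_0$.
- **Counter.** If $t$ is an increment, $x$ is fresh. If $t$ decrements $c_i$, then $x$ is an $i$-unit. If $t$ tests $c_i$, then $x$ is fresh and there is no $i$-unit.

These guards are flat. Indeed, "fresh" and "$i$-unit" are Boolean combinations of formulas $[s](x)$, and "$s$ is open" is $\exists x.([s](x)\wedge\neg[\bar s](x))$.

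*Encoding a configuration.* A legal word $u$ *encodes* $\gamma=(q,\nu_1,\nu_2)$ if it has exactly $\nu_i$ many $i$-units for $i=1,2$, and either

- $u=\varepsilon$ and $q=q_0$, or
- exactly one event $(s,p)$ is open, and $s$ ends in $q$.

*Simulating a transition.* Let $u$ encode $\gamma$. By $(*)$, no barred event is enabled. An event $(t,p')$ is enabled iff $t$ starts in $q$ and $p'$ meets the counter condition; note that this condition implies that $p'$ does not carry $t$ yet. So such an event is enabled only if $t$ can fire in $\gamma$. Conversely, if $t$ can fire and a fresh process is left, some $(t,p')$ is enabled.

Append such an event, and let $\gamma'$ be the $t$-successor of $\gamma$. The numbers of units change exactly as $t$ prescribes. The event $(t,p')$ is open, because in a legal word a process carries $\bar t$ only after it carries $t$. If $u=\varepsilon$, the new word encodes $\gamma'$.

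Otherwise, the open events are $(s,p)$ and $(t,p')$, and $t$ follows $s$. By $(*)$, $s$ and $t$ end in different states, so no transition follows both. Also by $(*)$, neither of them follows $t$. Hence exactly one event is enabled, namely $(\bar s,p)$, and $u\,(t,p')\,(\bar s,p)$ encodes $\gamma'$.

By induction, the transitions in any legal word form a run of $M$ from $(q_0,0,0)$. Conversely, every such run of length $n$ arises from a legal word over $n$ processes, as each step uses up at most one fresh process. The word is successful iff the run enters a halting state. ∎

*Example 6.* Consider a run $t_1t_2t_3$ that increments $c_1$, decrements it, and tests it for zero. A corresponding legal word is
$$(t_1,1)\;\;(t_2,1)(\bar t_1,1)\;\;(t_3,2)(\bar t_2,1).$$
Process 1 is a 1-unit between the first two events. In the synthesis problem, Environment plays all five events, each after System has issued its permit. ◁

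*Proof of Theorem 2.* Given $M$, take the guarded alphabet of Lemma 5 and compute $\varphi$ and $\mathcal G$ as in Section 4.2. By Lemmas 4 and 5, $M$ halts iff $\mathit{Win}(\varphi)$ contains some $(0,0,k)$, and likewise for $\mathit{Win}(\mathcal G)$. The sentence $\varphi$ is flat, so it uses two variables and no equality. The game has $B=1$. ∎

The other main result of [1] (Theorem 15 and Corollary 16 there) also has a short proof, which we give in the appendix.

**Theorem 7.** *Let $k_{\mathsf e},k_{\mathsf{se}}\in\mathbb N$, and let $\mathcal G=(A,B,\mathcal F)$ be a game in which the constants of $\mathcal F$ are at most $K$. Put*
$$\mathit{Max}=(k_{\mathsf e}+k_{\mathsf{se}})\,|A_{\mathsf e}|\,B\qquad\text{and}\qquad N_0=(K+1)\binom{\mathit{Max}+B+1}{B}^{|A_{\mathsf s}|}.$$
*Then $N_0$ is a cutoff: whether $(N,k_{\mathsf e},k_{\mathsf{se}})\in\mathit{Win}(\mathcal G)$ has the same answer for all $N\ge N_0$. Moreover, both $\mathrm{Game}(\mathbb N,\{k_{\mathsf e}\},\{k_{\mathsf{se}}\})$ and $\mathrm{Synth}(\mathrm{FO}[\sim],\mathbb N,\{k_{\mathsf e}\},\{k_{\mathsf{se}}\})$ are decidable.*

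For a fixed game, $N_0$ is polynomial in $k_{\mathsf e}+k_{\mathsf{se}}$, whereas the bound $K|L|^{\mathit{Max}+1}$ of [1] is exponential. Since $N_0\le(K+1)(B+1)^{|A_{\mathsf s}|(\mathit{Max}+1)}$, our bound is at most theirs whenever $K,B,|A_{\mathsf e}|\ge1$. In the remaining, degenerate cases, their bound equals $K|L|$ and needs an adjustment: a game demanding exactly $K$ tokens of type $\mathsf s$ on every location is won only for $N=K|L|$.

## 6 Conclusion

Shared processes allow System to name the exact event she expects from Environment. Lemma 4 shows that this suffices to enforce a sequential computation with a specification that sees neither the order nor the multiplicity of events. The lemma preserves the number of processes and does not mention counters, so it applies to any reachability question that can be phrased with flat guards.

## References

1. B. Bérard, B. Bollig, M. Lehaut, and N. Sznajder. Parameterized synthesis for fragments of first-order logic over data words. In *FoSSaCS 2020*, pages 97–118. arXiv:1910.14294.
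2. R. Bloem, S. Jacobs, A. Khalimov, I. Konnov, S. Rubin, H. Veith, and J. Widder. *Decidability of Parameterized Verification*. Morgan & Claypool, 2015.
3. M. Bojańczyk, C. David, A. Muscholl, T. Schwentick, and L. Segoufin. Two-variable logic on data words. *ACM Trans. Comput. Log.*, 12(4), 2011.
4. J. R. Büchi and L. H. Landweber. Solving sequential conditions by finite-state strategies. *Trans. Amer. Math. Soc.*, 138:295–311, 1969.
5. A. Church. Application of recursive arithmetic to the problem of circuit synthesis. In *Summaries of Talks Presented at the Summer Institute for Symbolic Logic*, pages 3–50, 1957.
6. E. A. Emerson and V. Kahlon. Model checking guarded protocols. In *LICS 2003*.
7. D. Figueira and M. Praveen. Playing with repetitions in data words using energy games. In *LICS 2018*.
8. J. Grange and M. Lehaut. First order synthesis for data words revisited. arXiv:2307.04499, 2023.
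9. L. Libkin. *Elements of Finite Model Theory*. Springer, 2004.
10. M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice Hall, 1967.

## Appendix: Proof of Theorem 7 (bounded environment)

The plan and the pigeonhole step are those of [1]. Thresholds that depend on the location also appear in [8].

### A.1 The Cutoff

Write $\ell\preceq\ell'$ if $\ell'$ arises from $\ell$ by raising zero or more $A_{\mathsf s}$-coordinates. Define
$$m_0(\ell)=K+1,\qquad m_{d+1}(\ell)=\sum_{\ell'\succeq\ell}m_d(\ell').$$
Thus $m_d(\ell)$ is $K+1$ times the number of chains $\ell\preceq\ell_1\preceq\dots\preceq\ell_d$. Counting chains coordinate by coordinate gives $m_{\mathit{Max}+1}(\ell_0)=N_0$.

Two numbers *agree up to $m$* if they are equal or both at least $m$. This relation is preserved by sums. Write $C\approx_d D$ if the configurations $C$ and $D$ place the tokens of types $\mathsf e$ and $\mathsf{se}$ identically, and their numbers of $\mathsf s$-tokens on each $\ell$ agree up to $m_d(\ell)$. In that case, both accept or both reject. Moreover, a move of Environment can be copied from one to the other, preserving $\approx_d$.

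*Claim.* If $C\approx_{d+1}D$ and System can move from $C$ to $C'$, then she can move from $D$ to some $D'$ with $C'\approx_dD'$.

To see this, move the shared tokens as in $C$, and treat the $\mathsf s$-tokens on each location $\ell$ separately. For $\ell'\succeq\ell$, let $n_{\ell'}$ of them go to $\ell'$ in the given move; those that stay count as going to $\ell$. If $C$ and $D$ have equally many on $\ell$, do the same in $D$. Otherwise, both have at least $\sum_{\ell'\succeq\ell}m_d(\ell')$, so $n_{\ell^*}\ge m_d(\ell^*)$ for some $\ell^*$. In $D$, send $\min(n_{\ell'},m_d(\ell'))$ tokens to each $\ell'$, and all remaining ones to $\ell^*$. In either case, the numbers sent from $\ell$ to $\ell'$ agree up to $m_d(\ell')$. Summing over $\ell$ proves the claim.

Each move of Environment raises an $A_{\mathsf e}$-coordinate of one of its $k_{\mathsf e}+k_{\mathsf{se}}$ tokens. So it moves at most $\mathit{Max}$ times, and System has at most $\mathit{Max}+1$ turns. The initial configurations for any $N,N'\ge N_0$ are related by $\approx_{\mathit{Max}+1}$. If System wins from one, she wins from the other by running both plays in parallel: she transfers her own moves by the claim and copies Environment's moves back. Hence $N_0$ is a cutoff, and the game problem reduces to solving the finite games with $N\le N_0$.

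### A.2 From Synthesis to Games

It remains to prove the following, which is one direction of [1, Lemma 11].

**Lemma 8.** *From a sentence $\varphi\in\mathrm{FO}[\sim]$, one can compute a game $\mathcal G$ with $\mathit{Win}(\mathcal G)=\mathit{Win}(\varphi)$.*

*Proof.* Let $r\ge1$ bound the quantifier rank of $\varphi$, and put $B=r$. For an execution $w$, let $C(w)$ place each process on its vector of action counts, truncated at $r$. Then $C(w)=C(u)$ for all sufficiently long finite prefixes $u$ of $w$.

The *profile* of a configuration lists the number of tokens of each type on each location, again truncated at $r$. We use the Ehrenfeucht–Fraïssé theorem [9]: if Duplicator wins the $r$-round game on two structures, they satisfy the same sentences of quantifier rank at most $r$. On two executions with the same profile, Duplicator wins as follows. When Spoiler enters a new class, she matches it with a new class of the same type and location. Within matched classes, she answers the process by the process, a new $a$-position by a new $a$-position, and a repeated element by its partner. The two truncations ensure that these answers exist for $r$ rounds.

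Let $\mathcal F$ list the profiles of models of $\varphi$, reading an entry $n<r$ as ${=}\,n$ and an entry $r$ as ${\ge}\,r$. The list is computable, since every profile of an execution is realized by one of bounded size. Now $w$ satisfies $\varphi$ iff $C(w)$ is accepting. Let $\mathcal G=(A,r,\mathcal F)$.

Suppose that $f$ is winning for $\varphi$. In $\mathcal G$, System maintains a finite $f$-compatible word $u$ such that $C(u)$ is the current configuration. She records each move of Environment by appending corresponding events. On her turn, she lets $f$ run from $u$ without interruption. This yields a compatible and fair execution, hence a model of $\varphi$. So it has a finite prefix $u'$ extending $u$ with $C(u')$ accepting, and she moves to $C(u')$. She is never stuck, and therefore wins.

Conversely, suppose that System wins $\mathcal G$. In the asynchronous setting, she maintains a private play that follows her winning strategy and ends with a move of hers. She emits the events of that move one by one. Whenever none is left, she inspects the current history $u$. If $C(u)$ is accepting, she returns $\varepsilon$. Otherwise, the events of Environment not yet recorded in the private play form a valid move to $C(u)$, because the players change disjoint coordinates. She appends this move and her winning answer, and starts emitting again.

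The private play is finite, so she emits finitely many events. In a compatible and fair execution $w$, she thus returns $\varepsilon$ on all sufficiently long prefixes. Their configurations are accepting, so $C(w)$ is accepting and $w$ satisfies $\varphi$. ∎
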